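# Decimation and harmonic inversion of cross-correlated signals: exact accuracy and signal length for resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend decimated harmonic inversion to $p\times q$ matrices of signals and determine how accurately it locates complex resonances. An analytical filter without truncation error produces the decimated signal, which is then inverted by a randomized linear predictor. The error of each resonance is governed by an explicit condition number, and a lower bound shows that its exponent cannot be improved. We evaluate this number for large sets of resonances under a determinant condition on the residues. For independent residue directions the condition holds exactly when no subspace carries more than its share of them. The required signal length then drops from twice the Heisenberg time $T_H$ to $(1/p+1/q)T_H$, and this value is sharp.

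## 1. Introduction

Gutzwiller's trace formula [1] diverges in the part of the complex plane that contains the eigenvalues and resonances. Harmonic inversion [2, 4] avoids the divergence by fitting damped oscillations to the periodic orbit signal, known up to a length $S$. Main, Dando, Belkić and Taylor [3] split the fit into an analytical filter, which yields a short decimated signal, and a subsequent linear prediction, Padé approximation or diagonalization. Their numerical results are very accurate but come without an error bound. The method also needs $S\gtrsim 2T_H$, where $T_H=2\pi\rho$ and $\rho$ is the density of resonances [4]. This is its main cost, since the number of orbits grows exponentially with $S$.

The remedy recommended in [3], especially for poles deep in the complex plane, is to invert a matrix of cross-correlated signals [5, 6]. Counting parameters suggests that an $L\times L$ matrix shortens the signal by a factor $L$. The count is heuristic, and in [7] it is expected to hold only approximately and for small $L$.

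The rigorous results known to us do not decide the question. Prolate filter diagonalization [8] has exponentially small errors for real frequencies, with the threshold of a single signal. The multichannel bounds of [9, 10] need at least as many channels as frequencies. For symmetric matrices and Gaussian starting blocks, the block Krylov bound of [11] has an exponent proportional to $1/L$, but with a logarithmic loss that hides any threshold. The bound of [12] depends on a conjecture. The estimates of [13] give obstructions without a matching method.

Here we answer the question for complex resonances, allowing infinitely many further poles outside the frequency window. Under the hypotheses of theorem 5, the error of the $k$th of $N$ resonances in the window is

$$
\exp\Big[-S\,{\rm Im}\,\psi(w_k)+\Big(\frac1p+\frac1q\Big)\sum_{j\ne k}G(w_k,w_j)+o(N)\Big],\tag{1}
$$

where $\psi$ and $G$ are the conformal map and Green's function of the window. We give an algorithm that attains (1) and show that, above the threshold, no method does better. The residues need not be Gaussian or independent.

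Several ingredients are classical. The filter is a Carleman formula [14], the matrix products of section 4.1 are Potapov's [15], and the predictor is a relative of those in [16]. Theorem 2 uses the secular equation of a rank-one update [17]. The idea behind theorem 3, that nearly maximal determinants force equidistribution, comes from the theory of Fekete points [18]. The subspace condition of theorem 4 is known from other problems [19].

Section 2 fixes the setting and section 3 constructs the decimated signal. Section 4 treats its inversion. Section 5 derives (1) and its consequences, and section 6 concludes.

## 2. Periodic orbit quantization with matrix signals

For a scaling system, consider the signal, its response function and the known part of the response,

$$
C(s)=\sum_{\rm po}{\cal A}_{\rm po}\delta(s-s_{\rm po}),\qquad g(w)=\sum_{\rm po}{\cal A}_{\rm po}e^{iws_{\rm po}},\qquad g_S(w)=\sum_{s_{\rm po}<S}{\cal A}_{\rm po}e^{iws_{\rm po}} .
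$$

The amplitudes are $p\times q$ matrices, and $p=q=1$ is the case of [3]. Weighting each orbit with the averages of $p$ observables gives a $p\times1$ signal. Matrix elements of a Green's function between $p$ and $q$ states give a $p\times q$ signal. In both cases the residue at a non-degenerate resonance has rank one.

A complex shift of $w$, absorbed into the amplitudes, centres the window at $0$ and makes the sum absolutely convergent for ${\rm Im}\,w>0$. The window $\Omega_-$ is a half-disc or a rectangle attached below the segment $(-W,W)$. Let $\Omega$ be the union of $\Omega_-$, the segment and the upper half-plane. We call $g$ *admissible* for the data $g_S$ if:

- $g$ is meromorphic in $\Omega$, with $N$ simple poles $w_j\in\Omega_-$ whose residues $R_j$ have rank one;
- $g$ is bounded away from these poles, and $\|g\|\le M$ on $\partial\Omega$;
- $e^{-iSw}(g-g_S)$ is bounded for ${\rm Im}\,w>0$.

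The last condition says that the signal of $g$ agrees with the known one for $s<S$. For an orbit sum it follows from the first two. Continuous signals are included by setting $g_S=\int_0^SC(s)e^{iws}ds$.

Let $\psi$ map $\Omega$ conformally onto the upper half-plane, with $\psi(w)=w+O(1/w)$ at infinity. For the half-disc,

$$
\psi(w)=\frac{2W}3\coth\frac{\lambda-i\pi}3,\qquad \lambda=\log\frac{W+w}{W-w},\qquad -\frac\pi2<{\rm Im}\,\lambda<\pi ,
$$

so that ${\rm Im}\,\psi(0)=2W/(3\sqrt3)$. The variable $z=(\psi(w)-\psi(0))/(\psi(w)-\overline{\psi(0)})$ runs over the unit disc. We write

$$
z_j=z(w_j),\qquad \zeta_j(z)=\frac{z-z_j}{1-\bar z_jz},\qquad G_{jk}=-\log|\zeta_j(z_k)|,\qquad U_k=\sum_{j\ne k}G_{jk}.
$$

Here $G_{jk}=G(w_j,w_k)$ is the Green's function of $\Omega$. Finally, $\delta$ denotes the smallest distance of any $z_j$ from another $z_i$ or from the complement of $z(\Omega_-)$.

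## 3. Construction of the decimated signal by analytical filtering

We define

$$
c_n=\sum_{s_{\rm po}<S}{\cal A}_{\rm po}\varphi_n(s_{\rm po})=-\frac1{2\pi i}\oint_{|z|=1}g_S\,e^{-iS\psi}z^ndz,\qquad \varphi_n(s)=-\frac1{2\pi i}\oint_{|z|=1}e^{i(sw-S\psi)}z^ndz .
$$

By Cauchy's theorem $\varphi_n(s)=0$ for $s\ge S$. Unlike the sinc filter of [3], this filter therefore gives no weight to the unknown orbits.

**Lemma 1.** *For admissible $g$,*

$$
c_n=\sum_{j=1}^Nd_j\,a_jb_j^Tz_j^n+e_n,\qquad d_j\,a_jb_j^T=R_j\,z'(w_j)\,e^{-iS\psi(w_j)},\tag{2}
$$

*with unit vectors $a_j\in\mathbb C^p$ and $b_j\in\mathbb C^q$. The block Hankel matrix $[e_{i+l}]$ has norm at most $M$.*

*Proof.* As a function of $z$, $(g-g_S)e^{-iS\psi}$ is meromorphic in the disc and bounded near the circle. The residue theorem gives (2) with $e_n=-(2\pi i)^{-1}\oint g\,e^{-iS\psi}z^ndz$. For vector polynomials $x$ and $y$,

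$$
\sum_{i,l} y_i^Te_{i+l}x_l=-\frac1{2\pi i}\oint y^Tg\,e^{-iS\psi}x\,dz .
$$

Since $|e^{-iS\psi}|=1$ on the circle, this is at most $M\|x\|\|y\|$ in modulus, where $\|\cdot\|$ is the Euclidean norm of the coefficients. ∎

The amplitudes $d_j$ grow like $e^{S\,{\rm Im}\,\psi(w_j)}$, while the remainder stays bounded.

## 4. Harmonic inversion of the decimated signal

### 4.1. The condition number of a resonance

Let $H^2$ be the space of $\mathbb C^L$-valued power series with square-summable coefficients. To a list $I$ of pairs $(z_j,b_j)$ we attach a matrix function $B_I$. Starting from the identity, each new pair multiplies the current product $B$ on the right by

$$
1-nn^*+\zeta_j(z)\,nn^*,\qquad n^*=b_j^TB(z_j)/\|b_j^TB(z_j)\| .\tag{3}
$$

This factor has singular values $1$ and $|\zeta_j|$. Hence $B_I$ is unitary on the circle, $\|B_I\|\le1$ inside, and $\det B_I=\prod_{j\in I}\zeta_j$. By induction, $B_IH^2$ is the set of $x\in H^2$ with $b_j^Tx(z_j)=0$ for all $j\in I$. Reordering $I$ changes $B_I$ only by a constant unitary factor on the right [15].

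Let $B_k$ be the product for all pairs except the $k$th, with $L=q$, and put $\beta_k=\|b_k^TB_k(z_k)\|$. Maximizing $|b_k^Tx(z_k)|$ over unit vectors of $B_kH^2$ gives a unit vector $x_k$ with

$$
b_j^Tx_k(z_j)=\delta_{jk}\,\beta_k\,(1-|z_k|^2)^{-1/2}.\tag{4}
$$

The vectors $a_j$ define $\alpha_k$ and $y_k$ in the same way. The condition number of the $k$th resonance is

$$
\theta_k=\frac{M(1-|z_k|^2)}{|d_k|\,\alpha_k\beta_k}.\tag{5}
$$

### 4.2. Randomized linear predictor

Choose $K$ so large that

$$
\sum_j\frac{|d_j|\,|z_j|^{K-1}}{1-|z_j|^2}\le\frac M2 .\tag{6}
$$

The algorithm has three steps.

1. Form $H=M^{-1}[c_{i+l}]_{i,l=0}^{K-1}$.
2. Compute $X=(1+H^*H)^{-1/2}\Xi$, where $\Xi$ is a $qK\times q$ matrix of independent standard complex Gaussians.
3. Read the blocks of $X$ as the coefficients of a $q\times q$ matrix polynomial $X(z)$, and find the roots of $f(z)=\det X(z)$.

Thus $X$ is a regularized random solution of the prediction equations $HX\approx0$. A root is *accepted* if an independent second run has a root within a tolerance $\varepsilon$ of it. The number $N$ is not needed.

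**Theorem 1.** *Let $g$ be admissible and assume (6).*

*(a) If $\theta_k\le1$, then with probability at least $1-\eta$ there is a root within $84\,q^{3/2}K\theta_k/\eta$ of $z_k$.*

*(b) Let $J$ be a set of indices. Let ${\cal U}$ be a region of the disc at distance at least $\ell$ from the circle and from all $z_j$ with $j\notin J$, and put $\Lambda=\ell^{-1}+\ell^{-2}\sum_{j\notin J}\theta_j$. For any $Q>0$, the probability that an accepted root in ${\cal U}$ lies outside all discs $|z-z_j|\le Q\theta_j$, $j\in J$, is at most*

$$882\,q\,(qK\varepsilon^2\Lambda^2+N^2/Q^2).$$

*Proof.* On vector polynomials of degree less than $K$ define $\|x\|_H^2=\|x\|^2+\|Hx\|^2$. The columns of $X$ are independent standard Gaussian vectors for this norm. Let $\Gamma$ be the infinite Hankel operator given by

$$
y^T\Gamma x=M^{-1}\sum_jd_j\,\big(y(z_j)^Ta_j\big)\big(b_j^Tx(z_j)\big).
$$

By (6), $\|\Gamma x\|\le\|x\|/2$ if $x$ has no terms of degree below $K-1$, and the same holds for $\Gamma^T$. With lemma 1 this gives $\|\Gamma x-Hx\|\le2\|x\|$ on our polynomials. Hence

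$$
\|\Gamma x\|\le3\|x\|_H,\qquad \|x\|_H\le3\|x\|+\|\Gamma x\|.\tag{7}
$$

Pairing $\Gamma x$ with $y_j$ and using (4), (5) and (7), we obtain

$$
|\gamma_j(x)|\le3\theta_j\|x\|_H,\qquad\text{where }\gamma_j(x)=\frac{b_j^Tx(z_j)}{b_j^Tx_j(z_j)} .\tag{8}
$$

Below, $\tilde x_j$ denotes $x_j$ truncated to degrees less than $K-1$.

(a) Put $u=(z-z_k)\tilde x_k$. Since $\Gamma$ annihilates $(z-z_k)x_k$, we have $\|\Gamma u\|\le1$, and so $\|u\|_H\le7$. Condition (6) and $\theta_k\le1$ give $|z_k|^{K-1}\le\beta_k/2$. The truncation therefore changes (4) by at most one half, and

$$|b_k^Tu'(z_k)|\ge\tfrac12\beta_k(1-|z_k|^2)^{-1/2}.$$

Write the $i$th column of $X$ as $\xi_iu/\|u\|_H$ plus its component orthogonal to $u$, and condition on these components. As $u(z_k)=0$, this fixes $X(z_k)$, which is almost surely invertible. Then $f'/f={\rm tr}\,X^{-1}X'$ at $z_k$ is a complex Gaussian in the $\xi_i$, with standard deviation

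$$
\sigma=\frac{\|X(z_k)^{-1}u'(z_k)\|}{\|u\|_H}\ge\frac{|b_k^Tu'(z_k)|}{7\,\|b_k^TX(z_k)\|}.
$$

By (8), $\mathbb E\|b_k^TX(z_k)\|^2\le9q\theta_k^2\beta_k^2/(1-|z_k|^2)$. Markov's inequality gives $\sigma\ge\sqrt{\eta/2q}/(42\theta_k)$ except with probability $\eta/2$. Also $|f'/f|\ge\sigma\sqrt{\eta/2}$ except with probability $\eta/2$. Thus $|f/f'|\le84\sqrt q\,\theta_k/\eta$ at $z_k$. A polynomial of degree at most $qK$ has a root within $qK|f/f'|$ of any point, which proves (a).

(b) Let ${\cal K}(z)$ be the covariance matrix of a column of $X(z)$. Then $\mathbb E\log|f|^2=\log\det{\cal K}+{\rm const}$. The mean density of roots is therefore [20]

$$
\nu(z)=\pi^{-1}\partial\bar\partial\log\det{\cal K}=\pi^{-1}{\rm tr}\,({\cal K}^{-1}TT^*),
$$

where $T$ is the map $x\mapsto x'(z)$ on the polynomials with $x(z)=0$, normed by $\|\cdot\|_H$. For such an $x$ with $\|x\|_H\le1$, define

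$$
v(\xi)=\frac{x(\xi)}{\xi-z}-(\xi-z)\sum_j\frac{\gamma_j(x)}{(z_j-z)^2}\,\tilde x_j(\xi).
$$

Then $v(z)=x'(z)$. With $x_j$ in place of $\tilde x_j$, the function $v$ would be annihilated by $\Gamma$. Hence (7) and (8) give

$$\|v\|_H\le21\Big[\frac1{1-|z|}+\sum_j\frac{\theta_j}{|z-z_j|^2}\Big].$$

The quantity $x'(z)^*{\cal K}^{-1}x'(z)$ is the least squared norm of a polynomial with value $x'(z)$ at $z$, so it is at most $\|v\|_H^2$. On ${\cal U}$ it follows that

$$
\pi\nu(z)\le882\,q\Big[\Lambda^2+N\sum_{j\in J}\frac{\theta_j^2}{|z-z_j|^4}\Big].
$$

Condition on the second run. The $\varepsilon$-neighbourhood of its roots has area at most $\pi qK\varepsilon^2$. Integrating $\nu$ over the part of this set that lies in ${\cal U}$ and outside the discs proves (b). ∎

### 4.3. A lower bound for all methods

**Theorem 2.** *Let $g$ be admissible and put $\Theta=\sum_j\theta_j$. For each $k$ there is a function $\tilde g$, admissible for the same data with bound $5M/4$, whose $N$ poles satisfy*

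$$
|\tilde z_j-z_j|<\frac\delta4\quad\text{for all }j,\qquad |\tilde z_k-z_k|\ge\frac{\delta^2\theta_k}{24(1+\Theta)} .
$$

*Proof.* Let $A$ and $B$ be the products for all pairs $(z_j,a_j)$ and $(z_j,b_j)$. Placing the $j$th factor (3) last shows that $B^{-1}$ has residue $(1-|z_j|^2)\beta_j^{-1}n_jb_j^T$ at $z_j$, with a unit vector $n_j$. Similarly, $A^{-1}$ has residue $(1-|z_j|^2)\alpha_j^{-1}m_ja_j^T$.

Choose unit vectors $u,v$ such that all $u^Tm_j$ and $v^Tn_j$ are nonzero, and of modulus at least $1/\sqrt2$ for $j=k$. The rank-one matrix $F=(u^TA^{-1})^T(v^TB^{-1})$ has norm one on the circle. Its leading singularity at $z_j$ is $h_jd_j\,a_jb_j^T/(z-z_j)^2$, where

$$
0<|h_j|\le\theta_j/M,\qquad |h_k|\ge\delta\theta_k/(2M).
$$

Define

$$
\tilde g=g+e^{iS\psi}\frac{tF}{1-th},\qquad h(z)=\sum_j\frac{h_j}{z-z_j},\qquad t=\frac{M\delta}{8(1+\Theta)} .
$$

At $z_j$ the quotient has a simple pole with residue $-d_ja_jb_j^T$. By (2), this cancels the pole of $g$.

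Outside the discs $|z-z_j|<\delta/4$ we have $|th|\le1/2$. By the argument principle, $1-th$ has exactly one zero $\tilde z_j$ in each disc, and it has none elsewhere. These zeros are the poles of $\tilde g$, and their residues have rank one. The added term has norm at most $2t\le M/4$ on $\partial\Omega$, and it is $O(|e^{iSw}|)$ in the upper half-plane. So $\tilde g$ is admissible.

At $\tilde z_k$ we have $th=1$, and the terms $j\ne k$ contribute at most $1/2$. Hence $|\tilde z_k-z_k|\ge\frac23t|h_k|$. ∎

Any method returns the same answer for $g$ and $\tilde g$. It therefore errs by at least half the displacement for one of them.

### 4.4. The root law

It remains to evaluate $\alpha_k$ and $\beta_k$. For one channel both equal $e^{-U_k}$. We now fix $\Omega$, $p$ and $q$, and consider a sequence of signals with $N\to\infty$. We assume:

- **(H1)** $\delta=e^{-o(N)}$, and $|\log(\|R_j\|/M)|=o(N)$ uniformly in $j$.
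- **(H2)** The poles do not cluster, in the sense that
$$\lim_{\tau\to\infty}\ \limsup_{N\to\infty}\ \max_k\ N^{-1}\sum_{j\ne k}(G_{jk}-\tau)_+=0 .$$

Hypothesis (H2) implies $U_k=O(N)$.

For a list $I$, let ${\rm Vol}(I)$ be the volume spanned in $H^2$ by the unit vectors $\bar b_j\sqrt{1-|z_j|^2}/(1-\bar z_jz)$. Its square is a Gram determinant. By section 4.1, appending a pair $(z,b)$ multiplies the volume by $\|b^TB_I(z)\|$. For $L=1$ it thus equals $e^{-{\cal E}(I)}$, where ${\cal E}(I)=\sum_{i<j}G_{ij}$. For general $L$ we define the *defect*

$$
D(I)=-\log{\rm Vol}(I)-{\cal E}(I)/L .
$$

**Lemma 2.** *If $I$ has $n$ pairs and $|\zeta_i(z_j)|\ge\delta'$ for $i\ne j$, then $D(I)\ge-\frac n2\log(2L/\delta')$.*

*Proof.* The volume is the norm of a wedge product. Expand each $b_j$ in coordinate vectors, so that each term assigns one of $L$ colours to every point. Different colours are orthogonal. The triangle inequality gives

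$$
{\rm Vol}(I)\le L^{n/2}\max_{\rm colourings}\exp\Big(-\sum_{i<j,\ \text{same colour}}G_{ij}\Big).
$$

Spread a unit charge uniformly, in the coordinate $\zeta_j$, on each circle $|\zeta_j|=\delta'/2$. These circles bound disjoint discs. The mutual Green energies are therefore $G_{ij}$, and each self-energy is $\log(2/\delta')$.

The Green energy is a positive quadratic form [21]. By the Cauchy–Schwarz inequality, the energies of the $L$ colour classes add up to at least $1/L$ times the total energy. Hence

$$2\sum_{i<j,\ \text{same colour}}G_{ij}+n\log(2/\delta')\ge2{\cal E}(I)/L .\qquad∎$$

So the defect is never much below zero. We now show that a small defect controls every resonance individually.

**Theorem 3.** *Assume (H1), (H2) and $D=o(N^2)$ for the list of all pairs. Then every singular value of $B_k(z_k)$ equals $\exp(-U_k/L+o(N))$, uniformly in $k$. In particular $\beta_k=\exp(-U_k/L+o(N))$.*

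*Proof.* The product of the singular values is $e^{-U_k}$, so it suffices to bound the largest from above. Use $\zeta_k$ as coordinate, so that $z_k=0$. Let $I$ be the list without $k$. Removing a pair does not decrease the volume, so

$$D(I)\le D+U_k/L=o(N^2).$$

Fix $r_0<1/2$ and $\epsilon>0$, and put $m=\lceil\epsilon N\rceil$. Choose $r\in[r_0/2,r_0]$ at distance at least $r_0/(4N)$ from all $|z_j|$. Let $I'$ consist of $m$ equally spaced points $z'_l$ on $|z|=r$, with directions $b'_l$ chosen so that $\|b_l'^TB_I(z'_l)\|=\|B_I(z_l')\|$.

Append these pairs one at a time. Each earlier factor (3) reduces the increment by at most the corresponding $|\zeta|$, so

$$
\log{\rm Vol}(I\cup I')\ge\log{\rm Vol}(I)+\sum_l\log\|B_I(z'_l)\|-{\cal E}(I').
$$

The enlarged list still has separation $e^{-o(N)}$. Lemma 2 therefore gives

$$
\log{\rm Vol}(I\cup I')\le-\frac{{\cal E}(I)}L+\frac1L\sum_l\log|\det B_I(z_l')|+o(N^2).
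$$

The identity $\prod_{l\ne l'}|z'_l-z'_{l'}|=m^mr^{m(m-1)}$ gives ${\cal E}(I')\le\frac{m^2}2\log(4/r_0)$. Combining these bounds,

$$
\frac1m\sum_l\Big[\log\|B_I(z_l')\|-\frac1L\log|\det B_I(z'_l)|\Big]\le\frac m2\log\frac4{r_0}+o(N).
$$

Now average over rotations of $I'$. The function $\log\|B_I\|$ is subharmonic, and Jensen's formula gives the mean of the second term. We obtain

$$
\log\|B_I(0)\|\le-\frac{U_k}L+\frac1L\sum_{j\ne k}\Big(G_{jk}-\log\frac1{r_0}\Big)_++\frac{\epsilon N}2\log\frac4{r_0}+o(N).
$$

Let $N\to\infty$, then $\epsilon\to0$, and finally $r_0\to0$, using (H2). ∎

### 4.5. Residues with small defect

**Theorem 4.** *Let the positions of the poles be given, with $\delta=e^{-o(N)}$ and (H2), and let the directions $b_j\in\mathbb C^L$ be random.*

*(a) Suppose there are a number $t=e^{-o(N)}\le1$ and random $\epsilon_j\ge0$, with $\max_j\mathbb E\epsilon_j\to0$, such that for all subspaces $V$*

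$$
\mathbb P\big({\rm dist}(b_j,V)<t\mid b_1,\dots,b_{j-1}\big)\le\dim V/L+\epsilon_j .\tag{9}
$$

*Then $D/N^2\to0$ in probability.*

*(b) Let the $b_j$ be independent with a fixed law $\mu$. If*

$$
\mu(V)\le\dim V/L\quad\text{for all subspaces }V,\tag{10}
$$

*then (9) holds. If (10) fails, there is a $V$ with $\varkappa=\mu(V)/\dim V>1/L$ such that $b_k\in V$ implies $\beta_k\le\exp(-\varkappa U_k+o(N))$ in probability.*

*(c) Let $g(w)=\Xi_1^T(w-{\cal H})^{-1}\Xi_2$. Here ${\cal H}$ is any matrix, not necessarily normal, and $\Xi_1,\Xi_2$ are standard complex Gaussian matrices with $p$ and $q$ columns. If the eigenvalues in the window are simple, with condition numbers at most $\kappa=e^{o(N)}$, then both the $a_j$ and the $b_j$ satisfy (9).*

Theorem 3 uses (H1) only through $\delta$, so it applies in each of these cases.

*Proof.* (a) Let $B$ be the product for the first $j-1$ pairs, evaluated at $z_j$. Let $\sigma_1\ge\dots\ge\sigma_L$ be its singular values and $u_i$ its left singular vectors. The subspace $V_i=\{b:b^Tu_1=\dots=b^Tu_i=0\}$ has dimension $L-i$, and $\|b^TB\|\ge\sigma_i\,{\rm dist}(b,V_i)$.

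By (9), $\|b_j^TB\|\ge t\sigma_i$ with conditional probability at least $i/L-\epsilon_j$, and this is certain for $i=L$. The conditional mean of $\log\|b_j^TB\|$ is thus at least

$$
\log t+\log\sigma_L+\sum_{i<L}\Big(\frac iL-\epsilon_j\Big)\log\frac{\sigma_i}{\sigma_{i+1}}\ \ge\ \log t+\Big(\frac1L+\epsilon_j\Big)\log|\det B| .
$$

Here we used $\sigma_1\le1$ and $\sigma_L\ge|\det B|$. The number $\log|\det B|=-\sum_{i<j}G_{ij}$ is not random. Summing over $j$ gives

$$\mathbb ED\le N\log(1/t)+{\cal E}\max_j\mathbb E\epsilon_j=o(N^2).$$

Lemma 2 gives $D\ge-o(N^2)$ always, so Markov's inequality completes the proof.

(b) Assume (10). For each $\epsilon>0$ there is a $t>0$ with $\mu\{{\rm dist}(b,V)<t\}\le\dim V/L+\epsilon$ for all $V$. Otherwise a limit of offending subspaces, as $t\to0$, would violate (10). Letting $\epsilon$ tend to zero slowly with $N$ gives (9).

If (10) fails, choose $V$ to maximize $\mu(V)/\dim V$. The maximum exists by upper semicontinuity and compactness. The law conditioned on $V$ satisfies (10) within $V$. Discarding the poles with $b_j\notin V$ can only increase $\beta_k$, so theorem 3, applied in $V$, gives

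$$\log\beta_k\le-\frac1{\dim V}\sum_{j\ne k,\ b_j\in V}G_{jk}+o(N).$$

The sum has mean $\mu(V)U_k$ and variance at most $U_k\max_j G_{jk}=o(N^2)$.

(c) We have $a_j\propto\Xi_1^Tr_j$, where $r_j$ is the unit right eigenvector. The left eigenvector annihilates the other $r_i$, so $r_j$ is at distance at least $1/\kappa$ from their span. Given $\Xi_1^Tr_i$ for $i<j$, the components of $\Xi_1^Tr_j$ are therefore independent Gaussians of variance at least $\kappa^{-2}$.

Hence, for proper $V$, the probability in (9) is at most $(tN\kappa)^2$ plus the conditional probability that $\|\Xi_1^Tr_j\|>N$. Take $t=1/(N^2\kappa)$. The argument for $b_j$ is the same. ∎

Condition (10) holds for every law that gives no mass to hyperplanes. This includes real and complex Gaussian amplitudes. It also includes vectors $(1,A_2,\dots,A_p)$ of diagonal matrix elements that obey no linear relation with positive probability.

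## 5. Results and discussion

### 5.1. The error exponent

**Theorem 5.** *Consider admissible signals with $S=O(N)$ that satisfy (H1) and (H2). Suppose that the directions $a_j$ and the directions $b_j$ both have defect $o(N^2)$. Put*

$$
\Phi_k=S\,{\rm Im}\,\psi(w_k)-\Big(\frac1p+\frac1q\Big)U_k .
$$

*(a) Fix $c>0$, and take $K=O(N/\delta)$ large enough for (6). With probability tending to one, the predictor locates every resonance that has $\Phi_k\ge cN$ to within $\exp(-\Phi_k+o(N))$.*

*(b) If $\Phi_j\ge-o(N)$ for all $j$, then for each $k$ the data leave $w_k$ undetermined by at least $\exp(-\Phi_k-o(N))$, in the sense of theorem 2.*

*Proof.* By (H1) and Koebe's distortion theorem, passing between $z$ and $w$ near a pole changes lengths by a factor $e^{\pm o(N)}$. Equation (2) then gives $|d_k|/M=\exp(S\,{\rm Im}\,\psi(w_k)+o(N))$. Since $|z_j|\le1-\delta$, condition (6) holds with $K=O(N/\delta)$.

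Theorem 3, applied with $L=p$ and $L=q$, turns (5) into $\theta_k=\exp(-\Phi_k+o(N))$. Part (a) follows from theorem 1 with $\eta=N^{-2}$. In (b) we have $\Theta=e^{o(N)}$, and theorem 2 applies. ∎

No independence between the $a_j$ and the $b_j$ is required, so symmetric signals are covered. For these the perturbation in theorem 2 can be kept symmetric by taking $u=v$.

### 5.2. The required signal length

Take the half-disc, in units where $W=1$. Suppose that the poles have depth $o(1)$ and that every interval $I\subset[-1,1]$ contains $\rho|I|+O(N^{1-c})$ of their real parts. Suppose also that their distances from each other and from $\partial\Omega_-$ exceed a fixed negative power of $N$. Then $K$ is polynomial in $N$.

The complement of $\Omega$ contains a disc, so $G(w,w')\le\log({\rm const}/|w-w'|)$ in the window. The counting bound gives

$$\sum_{j\ne k}\log_+\frac r{|w_j-w_k|}=O(Nr)+o(N),$$

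which proves (H2). Since $G$ is continuous off the diagonal, it also gives $U_k=\rho\int_{-1}^1G(w_k,x)\,dx+o(N)$, uniformly in $k$. The integral is

$$
\int_{-1}^1G(w,x)\,dx=2\pi\big[{\rm Im}\,\psi(w)-({\rm Im}\,w)_+\big].
$$

Indeed, both sides are bounded, vanish on $\partial\Omega$ and have the same Laplacian. Therefore

$$
\Phi_k=(S-S_c)\,{\rm Im}\,\psi(w_k)+o(N),\qquad S_c=\Big(\frac1p+\frac1q\Big)T_H .\tag{11}
$$

Let $S/S_c$ be a fixed number greater than one. Both parts of theorem 5 then apply, and the optimal error at the centre of the window is

$$
\exp\Big[-\frac{2}{3\sqrt3}(S-S_c)W+o(N)\Big].
$$

Spurious roots are removed as well. In theorem 1(b) take ${\cal U}=\{|z|\le1/2\}$, $J=\{j:|z_j|\le3/4\}$, $Q=N^2$ and $\varepsilon=e^{-c'N}$ with small $c'>0$. With probability tending to one, every resonance in the interior of ${\cal U}$ is matched by an accepted root, up to exponentially small effects at its edge. Every accepted root in ${\cal U}$ lies within $\exp(-\Phi_j+o(N))$ of some resonance $j\in J$.

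For $S\le S_c$, apply theorem 5(b) at length $S_c$. Two signals that agree up to $S_c$ also agree up to $S$, so the uncertainty is at least $e^{-o(N)}$. Exponential accuracy is then impossible.

| Signal | Sharp length $S_c$ |
|---|---|
| scalar, as in [3] | $2T_H$ |
| $p$ weighted orbit sums | $(1+1/p)\,T_H$ |
| $L\times L$ cross-correlation | $2T_H/L$ |

The first row agrees with the rule quoted in [4]. The last row shows that the factor $L$ is asymptotically exact for every fixed $L$. It reduces an exponentially large number of orbits to its $L$th root. For $L>4$ the length is below the value $T_H/2$ of the Riemann–Siegel type formula for bound systems [22], although no functional equation is used.

### 5.3. Resonances deep in the complex plane

Now take a rectangular window of depth $Y$. Suppose that the limiting distribution of the poles is uniform in ${\rm Re}\,w$, and let $n(y)$ be the number of poles per unit frequency at depths less than $y$.

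The Green's function of $\Omega$ is at most that of the half-plane ${\rm Im}\,w>-Y$. For a resonance at depth $y$, the integral of the latter along the line at depth $y'$ is $2\pi(Y-\max(y,y'))$. Hence

$$U_k\le2\pi\int_y^Yn(y')\,dy'+o(N).$$

The bounded harmonic function ${\rm Im}(\psi-w)$ equals $Y$ on the bottom of the window. At the centre it therefore tends to $Y$ as $W/Y\to\infty$. Up to a correction that vanishes in this limit relative to $SY$,

$$
\Phi_k\ge\int_y^Y\Big[S-2\pi\Big(\frac1p+\frac1q\Big)n(y')\Big]dy'-o(N).
$$

Thus the resonances at any fixed depth $y<Y$ in the centre of a sufficiently wide window are found with exponential accuracy once

$$S>2\pi(1/p+1/q)\,n(Y).$$

If $n(y)\propto y^\gamma$, an $L\times L$ signal increases the depth guaranteed by this criterion by a factor $L^{1/\gamma}$. This gives a quantitative form to the remark on deep poles in [3].

## 6. Conclusion

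We have given a decimated harmonic inversion method for matrix signals and determined its error exponent for complex resonances. The exponent is optimal above the threshold $(1/p+1/q)T_H$, and the threshold is sharp. The gain from several channels is controlled by one Gram determinant on each side. For independent residue directions, the full gain is obtained exactly under condition (10).

The results have limits. They assume exact arithmetic and a known bound $M$, and we report no numerical tests. The comparison signal in theorem 2 is causal but need not be a sum of $\delta$ functions. The determinant condition is proved for the residue statistics of theorem 4, including Gaussian probes of non-normal operators, but not for a specific billiard such as the three-disk repeller. Finally, for the $L\times L$ sums of [6], which are built from orbit averages, the rank-one form of the residues is itself a semiclassical approximation. It is exact for $p\times1$ sums and for Green's function matrices.
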